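\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{bbm}
\usepackage{hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}
\newtheorem{result}{Result}

\begin{document}

\title{Local Dirac adjoints: The emergence of infinitely many inequivalent duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the dual structures of the free massive Dirac field that preserve its dynamics, the signs of its norms and its locality, allowing arbitrary momentum dependence and assuming no Lorentz covariance. Up to local field redefinitions, they correspond bijectively to a class of stable rank-two sheaves on the compactified complex mass shell. Each carries an odd positive integer $\nu$, and $\nu=1$ singles out the Dirac adjoint. For every odd $\nu$ we construct a family of pairwise inequivalent duals with $2\nu-2$ real parameters, all with the Dirac spin sums and propagator. These are exactly the duals with the symmetry $T(2)$ of very special relativity, and for each $\nu$ exactly one has the symmetry $SIM(2)$. Finally, a connected subgroup of the Lorentz group forces the Dirac adjoint if and only if it is not solvable.
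\end{abstract}

\maketitle

\section{Introduction}

The textbook theory of a spin-$1/2$ particle has two ingredients. The Dirac equation selects the spinors, and the adjoint $\bar\psi=\psi^\dagger\gamma_0$ gives them a norm. After quantization the norm fixes the anticommutators, and so it decides whether the field is local. It is natural to ask how much freedom is left in the second ingredient once the first is fixed.

The question gained interest with the mass-dimension-one fermions, which require a different dual \cite{ahluwalia}. Bueno Rogerio and Coronado Villalobos \cite{source} brought that idea back to Dirac spinors and found a helicity-dependent dual $[M_\pm(\boldsymbol p)\psi]^\dagger\gamma_0$. Their matrices, however, act as the identity on the spinors to which they are applied. Later work determined the general matrix form of a dual at a given momentum \cite{further}, studied its relation to discrete symmetries \cite{discrete}, wrote it in multivector form \cite{covariant}, and organized duals into orbits of matrix groups \cite{mapping,unified}. To our knowledge, it has remained open whether the Dirac field has a positive and local dual that cannot be reduced to $\bar\psi$ by a local change of variables.

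Here we show that it has uncountably many, and we classify all of them. We also find exactly which connected symmetry groups restore uniqueness. The groups of very special relativity (VSR) \cite{cg}, which also appear in the Elko construction \cite{horvath}, do not. This yields strictly local fields that are covariant under $SIM(2)$ but not under the Lorentz group. By comparison, the usual $SIM(2)$ modifications of the Lagrangian are non-local \cite{cg,fgs}, and the local VSR fields of Ref.~\cite{lee} have the field equations and locality structure of their Lorentz counterparts.

Two ideas are borrowed. The link between locality and polynomial momentum dependence is familiar from the Borchers class of a free field \cite{epstein}. The existence of non-trivial definite forms over polynomial rings is due to Parimala \cite{parimala}, and their relation to quaternionic modules and stable bundles was developed for the plane by Knus, Parimala and Sridharan \cite{kps}. We adapt that strategy to the mass shell, where the form must change sign between the two sheets.

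Section \ref{basic} turns locality into an algebraic condition. Section \ref{family} constructs the new duals, and Section \ref{all} gives the classification. Their physical content and symmetries are examined in Section \ref{physics}, and Section \ref{final} concludes.

\section{Groundwork: Basic definitions and the locality condition}\label{basic}

We set $m=1$ and write
\begin{equation}
P=p^0+\boldsymbol\sigma\cdot\boldsymbol p=\begin{pmatrix}u&w\\ w^*&v\end{pmatrix},\qquad u=p^0+p^3,\quad v=p^0-p^3,\quad w=p^1-ip^2 .
\end{equation}
The real mass shell $\Sigma=\Sigma_+\cup\Sigma_-$ is given by $uv-ww^*=1$, and $\epsilon=\operatorname{sgn}p^0=\operatorname{sgn}u$ labels its sheets. Antiparticles are described by $\Sigma_-$. In the Weyl representation,
\begin{equation}
\gamma_0=\begin{pmatrix}0&\one\\ \one&0\end{pmatrix},\qquad \gamma_\mu p^\mu=\begin{pmatrix}0&P\\ P^{-1}&0\end{pmatrix},\qquad W=\begin{pmatrix}P\\ \one\end{pmatrix},
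\end{equation}
and the solutions of $\gamma_\mu p^\mu\psi=\psi$ are $\psi=W\phi$ with $\phi\in\C^2$.

\step{Polynomials on the mass shell}
Let $X\subset\C^4$ be the complex mass shell and $R=\C[p^0,\dots,p^3]/(p_\mu p^\mu-1)$ its ring of polynomials. An element of $R$ is determined by its values on either real sheet. The star conjugates coefficients, so it is complex conjugation on $\Sigma$, and the dagger is the starred transpose. We let $\deg f$ be the least degree of a representative of $f$, with $\deg0=-\infty$.

Leading terms are polynomials on the complex light cone, which is irreducible and in which the real future cone is Zariski dense. Therefore
\begin{equation}\label{deg}
\deg(fg)=\deg f+\deg g,\qquad \deg(f^*f+g^*g)=2\max(\deg f,\deg g).
\end{equation}
In particular, the units of $R$ are the nonzero constants. Moreover, a real element of $R$ without zeros on $\Sigma$ has opposite signs on the two sheets exactly when its degree is odd. To see this, go to infinity along two opposite null directions on which its leading term is nonzero.

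\step{Dual structures}
As in Ref.~\cite{source}, a dual has the form
\begin{equation}
\widetilde\psi=[M(p)\psi]^\dagger\gamma_0,
\end{equation}
where $M(p)$ maps solutions to solutions. Thus $MW=WN$ for a $2\times2$ matrix $N(p)$. Putting $H=N^\dagger P$, we find
\begin{equation}\label{gram}
\widetilde\psi=\phi^\dagger H\,(P^{-1},\ \one),\qquad \widetilde\psi\psi'=2h(\phi,\phi'),\qquad h(\phi,\phi')\equiv\phi^\dagger H\phi' .
\end{equation}
The norm is real, positive for particles and negative for antiparticles, precisely when
\begin{equation}\label{pos}
H^\dagger=H,\qquad \epsilon H>0\quad\text{on }\Sigma .
\end{equation}
We assume \eqref{pos} throughout. Every such $H$ occurs, for instance with
\begin{equation}\label{MH}
M=\begin{pmatrix}HP^{-1}&0\\0&P^{-1}H\end{pmatrix}.
\end{equation}
The Dirac adjoint is $H=P$. To obtain tempered fields, we take $H$ and $H^{-1}$ measurable and polynomially bounded.

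The matrices $M_\pm$ of Ref.~\cite{source} have off-diagonal blocks $p^0\pm|\boldsymbol p|$ and $p^0\mp|\boldsymbol p|$. They agree with $\gamma_\mu p^\mu$ on spinors of helicity $\pm$, so they give $H=P$. This is unavoidable if $M^2=\one$ is imposed: by \eqref{pos}, $N=P^{-1}H$ has positive eigenvalues, so $N^2=\one$ gives $N=\one$. A constant $M$ gives nothing new either. It preserves the solutions at both $p$ and $-p$, hence commutes with every $\gamma_\mu p^\mu$ and is scalar. We therefore allow momentum dependence and ask only for invertibility, which follows from \eqref{pos}.

\step{The quantum field}
Choose a measurable frame $C(p)$ with $C^\dagger HC=\epsilon\one$, so that $CC^\dagger=\epsilon H^{-1}$. Let $\psi_1,\psi_2$ be the columns of $WC$. Equation \eqref{gram} gives
\begin{equation}\label{sums}
\widetilde\psi_\alpha\psi_\beta=2\epsilon\,\delta_{\alpha\beta},\qquad \widetilde\psi_\alpha\gamma_0\psi_\beta=2|p^0|\delta_{\alpha\beta},\qquad \sum_\alpha\psi_\alpha\widetilde\psi_\alpha=\epsilon(\gamma_\mu p^\mu+\one).
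\end{equation}
On the usual fermionic Fock space define
\begin{equation}
\Psi(x)=\int_\Sigma d\mu\sum_\alpha\psi_\alpha c_\alpha e^{-ipx},\qquad \widetilde\Psi(x)=\int_\Sigma d\mu\sum_\alpha\widetilde\psi_\alpha c_\alpha^\dagger e^{ipx},\qquad d\mu=\frac{d^3p}{(2\pi)^32|p^0|}.
\end{equation}
Here $c_\alpha(p)$ annihilates a particle for $p\in\Sigma_+$ and creates an antiparticle of momentum $-p$ for $p\in\Sigma_-$. With $\Delta[F]=\int_\Sigma d\mu\,\epsilon F(p)e^{-ip(x-y)}$, the nonzero anticommutators are, up to Hermitian conjugation,
\begin{align}
\{\Psi(x),\widetilde\Psi(y)\}&=\Delta[\gamma_\mu p^\mu+\one],\label{ac1}\\
\{\Psi(x),\Psi^\dagger(y)\}&=\Delta[WH^{-1}W^\dagger],\label{ac2}\\
\{\widetilde\Psi^\dagger(x),\widetilde\Psi(y)\}&=\Delta[WP^{-1}HP^{-1}W^\dagger].\label{ac3}
\end{align}
We call the dual \emph{local} if all three vanish at spacelike separation. The first always does, so the spin sums \eqref{sums} alone cannot test locality.

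Now $\Delta[F]$ vanishes at spacelike separation if and only if $F$ agrees almost everywhere with a polynomial. Indeed, put $E=|p^0|$ and $F_\pm=F(\pm E,\boldsymbol p)$. The equal-time Cauchy data of $\Delta[F]$ have Fourier transforms $b=(F_+-F_-)/2E$ and $-ia=-i(F_++F_-)/2$. Locality confines these data to the origin, so $a$ and $b$ are polynomials, and so is $F=a+p^0b$. Conversely, a polynomial $F$ gives derivatives of the Pauli--Jordan function.

The entries of $P^{-1}$ are polynomials. Hence, by \eqref{ac2} and \eqref{ac3}, a dual is local exactly when $H$ and $H^{-1}$ have entries in $R$. Then $\det H$ is a positive constant, which we scale to one. \emph{Local duals are thus the matrices $H\in SL_2(R)$ that satisfy \eqref{pos}.}

Two local duals are called \emph{equivalent} if
\begin{equation}\label{equiv}
H'=A^\dagger HA,\qquad A\in GL_2(R).
\end{equation}
After adjusting a constant phase we may take $\det A=1$. Such an $A$ is a field redefinition by a differential operator whose inverse is also a differential operator.

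This notion is dictated by locality. Build $\Psi$ and $\Psi'$ from the same operators $c_\alpha$, with frames $C$ and $C'$. Then $A=CC'^{-1}$ satisfies $A^\dagger HA=H'$, and $\{\Psi(x),\Psi'^\dagger(y)\}=\Delta[WAH'^{-1}W^\dagger]$, which is local exactly when $A$ is polynomial. So two duals are equivalent if and only if the frames can be chosen to make their fields relatively local.

\step{An invariant}
For a local dual and an integer $k$, put
\begin{equation}
V_k=\{\phi\in R^2:\ \deg h(\phi,\phi)\le2k+1\}.
\end{equation}
Let $(a,b)$ be the first row of $H$. By \eqref{pos}, $\deg a=2d+1$ is odd. From $a\,h(\phi,\phi)=|a\phi_1+b\phi_2|^2+|\phi_2|^2$ and \eqref{deg} we obtain
\begin{equation}\label{degh}
\deg h(\phi,\phi)=2\max\{\deg(a\phi_1+b\phi_2),\deg\phi_2\}-(2d+1).
\end{equation}
Thus each $V_k$ is a finite-dimensional vector space. These spaces exhaust $R^2$, and $V_k=0$ for $k<0$ because a nonzero $\phi$ has nonzero norm. Their dimensions depend only on the equivalence class of $H$.

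\section{The emergence of inequivalent duals}\label{family}

The Dirac norm can be written as $\phi^\dagger P\phi=(|u\phi_1+w\phi_2|^2+|\phi_2|^2)/u$. The pole cancels because $ww^*=-1$ modulo $u$. We look for other functions of $w$ with the same property, using
\begin{equation}
R/uR=\C[w,w^{-1},v],\qquad w^*=-1/w .
\end{equation}

Let $f=g_1/g_2$ be a rational function of $w$, with $g_1,g_2$ coprime polynomials, and let $n=\max(\deg g_1,\deg g_2)$. Write $g=(g_1,g_2)^T$ and $\xi\wedge\xi'=\xi_1\xi_2'-\xi_2\xi_1'$. Choose $q\in\C[w]^2$ with $q\wedge g=1$. The matrix $B_f=(uq,\ g)$ has determinant $u$, and its image is
\begin{equation}
L_f=B_fR^2=\{\xi\in R^2:\ \xi\wedge g\in uR\}.
\end{equation}
In algebraic geometry this is called an elementary modification of $R^2$ along $u=0$. Define
\begin{equation}\label{Hf}
H_f=\frac{B_f^\dagger B_f}{u}=\begin{pmatrix}u\,q^\dagger q&q^\dagger g\\ g^\dagger q&g^\dagger g/u\end{pmatrix}.
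\end{equation}
This matrix has determinant one and satisfies \eqref{pos}. Other choices of $g$ and $q$ leave $L_f$ unchanged, so they change $H_f$ only as in \eqref{equiv}.

The matrix $H_f$ is polynomial exactly when $g^\dagger g$ vanishes modulo $u$. This means that
\begin{equation}\label{anti}
f(-1/z^*)=-1/f(z)^*
\end{equation}
on the Riemann sphere, that is, $f$ commutes with the antipodal map. We call such an $f$ \emph{antipodal}. Its poles are the antipodes of its zeros, so
\begin{equation}\label{product}
f(w)=c\prod_{i=1}^n\frac{w-z_i}{1+z_i^*w},
\end{equation}
where no two $z_i$ are antipodes and $z_i=\infty$ stands for the factor $1/w$. Each factor times its star equals $-1$ modulo $u$. Hence \eqref{anti} holds exactly when $n$ is odd and $|c|=1$.

The choice $f=w^n$, with $n$ odd, gives
\begin{equation}\label{Hn}
H_n=\begin{pmatrix}u&w^n\\ w^{*n}&v\,(1-|w|^2+|w|^4-\dots+|w|^{2n-2})\end{pmatrix},\qquad H_1=P .
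\end{equation}

We now decide which of these duals are equivalent. For $\xi=B_f\phi$ the norm is $\xi^\dagger\xi/u$. So $V_k$ is identified with the space of $\xi\in L_f$ whose components have degree at most $k+1$. Reduce this space modulo $u$.

The kernel consists of the vectors $u\xi'$ with $\deg\xi'\le k$, and has dimension $2\sum_{l=0}^k(l+1)^2$. The image consists of the multiples $\lambda g$ whose components lie in the span of the monomials $v^iw^e$ with $i+|e|\le k+1$. Write $\lambda=\sum_iv^i\lambda_i(w)$ and $l=k+1-i$. The lowest and highest powers of $w$ in the vector $g$ are $0$ and $n$. The condition is therefore that $\lambda_i$ contain only powers from $-l$ to $l-n$, which leaves $\max(0,2l+1-n)$ coefficients. It follows that
\begin{equation}\label{count}
\dim V_k-\dim V_{k-1}=2(k+1)^2+\max(0,2k+3-n),\qquad k\ge0 .
\end{equation}
Thus $n$ is an invariant. In particular, $\dim V_0=4$ for the Dirac adjoint, while for $n\ge3$ the space $V_0$ consists only of the vectors $\xi\in u\,\C^2$.

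Suppose that $n\ge3$ and $A^\dagger H_{f'}A=H_f$. The matrix $U=B_{f'}AB_f^{-1}$ satisfies $U^\dagger U=\one$ and $UL_f=L_{f'}$. It maps $u\,\C^2$ onto itself, so it is constant. Then $Ug\wedge g'=0$, which says that $f'=U\circ f$, with $U$ acting as a rotation of the sphere.

Conversely, for any $n$, if $f'=U\circ f$ with $U$ a constant unitary matrix, then $UL_f=L_{f'}$ and $B_{f'}^{-1}UB_f$ is an equivalence. The maps \eqref{product} have $2n+1$ real parameters, and $SO(3)$ acts freely on them because they are surjective. We have proved the following.

\begin{result}\label{r1}
Every antipodal rational map $f$ defines a local dual $H_f$. Two such duals are equivalent if and only if $f'=U\circ f$ for a rotation $U$. For each odd degree $n$ the classes form a family with $2n-2$ real parameters, and for $n\ge3$ none of them is the Dirac class.
\end{result}

\section{The classification of all local duals}\label{all}

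Compactify $X$ to the smooth quadric $Q=\{p_\mu p^\mu=t^2\}\subset\mathbb P^4$. Its surface at infinity $D=\{t=0\}$ is irreducible, the real points of $D$ are Zariski dense, and $\cO(1)=\cO(D)$ generates $\operatorname{Pic}Q$. The degree is the order of the pole along $D$. It extends to the fraction field $K$ of $R$, where \eqref{deg} and \eqref{degh} remain valid. The local ring of $Q$ at the generic point of $D$ is $\mathfrak o=\{f\in K:\deg f\le0\}$, with maximal ideal $\mathfrak m$ generated by $1/p^0$.

We use the following known facts.
\begin{itemize}
\item[(a)] A reflexive sheaf $\E$ on $Q$ is determined by its stalks in codimension one and is locally free outside a finite set. It has $H^1(\E(k))=0$ for $k\ll0$, and it is locally free if also $H^2(\E(k))=0$ for $k\ll0$. If it has rank two and $\det\E=\cO(1)$, it is stable exactly when $H^0(\E(-1))=0$, and then its only endomorphisms are scalars. See Ref.~\cite{hartshorne}, Sections 1--3; the arguments given there for $\mathbb P^3$ use only Serre duality and $\operatorname{Pic}=\mathbb Z$.
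\item[(b)] Rank-two vector bundles on a smooth complex affine threefold are classified by their Chern classes in $\operatorname{Pic}\times CH^2$ \cite{af}.
\item[(c)] A vector bundle on $Q$ with $H^1(\E(k))=H^2(\E(k))=0$ for all $k$ is a direct sum of line bundles and twists of the rank-two spinor bundle \cite{knorrer}.
\end{itemize}
Both $\{u=0\}$ and $\{u\neq0\}$ in $X$ are isomorphic to open subsets of affine spaces, so the localization sequence gives $CH^2(X)=0$. Also $\operatorname{Pic}X=0$. By (b), every rank-two bundle on $X$ is trivial.

Let $\E$ be reflexive of rank two with $\det\E=\cO(1)$. Let $S\cong\mathbb P^1\times\mathbb P^1$ be a smooth hyperplane section avoiding the points where $\E$ is not locally free, and put $\nu=c_2(\E_S)$. This integer is the degree of $c_2(\E)$ and does not depend on $S$. Riemann--Roch gives
\begin{equation}\label{RR}
\chi(\E_S(k,l))=(k+2)(l+1)+(k+1)(l+2)+1-\nu .
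\end{equation}
We call $\E$ \emph{self-conjugate} if it has an antilinear automorphism covering the complex conjugation of $Q$.

\step{From a dual to a sheaf}
Given a local dual $H$, define
\begin{equation}\label{j}
j\phi=\omega H^*\phi^*,\qquad \omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
The identity $\omega B\omega=-\operatorname{adj}B^T$ for $2\times2$ matrices gives
\begin{equation}\label{jprop}
j^2=-1,\qquad h(\phi,\phi')=\phi'\wedge j\phi,\qquad h(j\phi,j\phi)=h(\phi,\phi).
\end{equation}
By \eqref{degh}, the set $\mathcal L_H=\{\phi\in K^2:\deg h(\phi,\phi)\le1\}$ is defined by $\deg(a\phi_1+b\phi_2)\le d+1$ and $\deg\phi_2\le d+1$. It is a free $\mathfrak o$-module of rank two, and the wedge product of a basis has degree $2(d+1)-\deg a=1$.

Let $\E_H$ be the reflexive sheaf that equals $\cO_X^2$ on $X$ and has stalk $\mathcal L_H$ at the generic point of $D$. Then $\det\E_H=\cO(1)$ and $H^0(\E_H(k))=V_k$. It is stable because $V_{-1}=0$, and it is self-conjugate through $j$. Restriction to $S$ and \eqref{RR} give
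\begin{equation}\label{hilb}
\dim V_k-\dim V_{k-1}=2(k+1)(k+2)-(\nu-1),\qquad k\gg0 .
\end{equation}
A complex vector space with an antilinear map of square $-1$ has even dimension. This applies to every $V_k$, so $\nu$ is odd. Comparison with \eqref{count} shows that $H_f$ has $\nu=n$.

\step{The sheaf determines the class}
Equivalent duals give isomorphic sheaves. Conversely, an isomorphism $\E_{H'}\to\E_H$ restricts on $X$ to a matrix $A\in GL_2(R)$, which we scale to determinant one. Since all endomorphisms are scalars, $A^{-1}jA=\lambda j'$ for a constant $\lambda$. By \eqref{jprop}, $A^\dagger HA=\lambda H'$. The determinant and \eqref{pos} then give $\lambda=1$.

\step{From a sheaf to a dual}
Let $\E$ be a stable self-conjugate reflexive sheaf of rank two, locally free on $X$, with $\det\E=\cO(1)$ and $\nu$ odd. Let $j$ be an antilinear automorphism. Its square is a scalar that commutes with $j$, so it is real, and we may arrange $j^2=\pm1$.

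Choose for $S$ a real hyperplane section close to $p^0=0$. It is a real quadric of definite signature, so conjugation acts as the antipodal map on each factor $\mathbb P^1$. This lifts to $\cO(1,0)$ with square $-1$. If $j^2=+1$, the cohomology groups of $\E_S(1,0)$ would all have even dimension. But $\chi(\E_S(1,0))=8-\nu$ is odd. Hence $j^2=-1$.

Trivialize $\E$ on $X$ and define $H\in GL_2(R)$ by \eqref{j}. Multiplying $j$ by a phase, we make $\det H=1$. The relation $j^2=-1$ then reads $H^\dagger=H$. So $H$ is definite on each sheet, and after a possible change of sign it is positive on $\Sigma_+$.

Let $\mathcal L\subset K^2$ be the stalk of $\E$ at the generic point of $D$. Since $\det\E=\cO(1)$, the wedge product of a basis of $\mathcal L$ has degree one. Take $\phi\in\mathcal L\setminus\mathfrak m\mathcal L$. A relation $j\phi\equiv c\phi$ modulo $\mathfrak m\mathcal L$ would give $c^*c=-1$ for a rational function on $D$, which is impossible at its real points. Thus $\phi$ and $j\phi$ form a basis, and $h(\phi,\phi)=\phi\wedge j\phi$ has degree one.

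Every nonzero vector of $K^2$ is such a $\phi$ times a power of $p^0$. Consequently $\mathcal L=\mathcal L_H$, and every nonzero norm has odd degree. In particular $H_{11}$ changes sign between the sheets. So $H$ is a local dual and $\E=\E_H$.

\step{The smallest value of $\nu$}
For vector bundles it is known that the spinor bundle is the stable bundle with minimal $c_2$ \cite{os}. We give the argument for the sheaves $\E=\E_H$.

Now choose $S$ real and with real points, which are then Zariski dense in $S$. A section $\phi$ of $\E_S(-1)$ has $\phi\wedge j\phi\in H^0(\cO_S(-1))=0$. At a real point, a nonzero vector and its image under $j$ are independent. Hence $\phi=0$, and $H^0(\E_S(k))=0$ for $k<0$. Serre duality reads $h^i(\E_S(k))=h^{2-i}(\E_S(-3-k))$. With \eqref{RR} it gives
\begin{equation}
\nu-1=h^1(\E_S(-1))\ge0,\qquad h^2(\E_S(-2))=0 .
\end{equation}

If $\nu=1$, then $\E_S$ is $0$-regular in the sense of Castelnuovo and Mumford \cite{mumford}. So $H^1(\E_S(k))=0$ for $k\ge-1$, and by duality for all $k$. The maps $H^1(\E(k-1))\to H^1(\E(k))$ are then onto, and the maps $H^2(\E(k-1))\to H^2(\E(k))$ are injective. The first groups vanish for $k\ll0$ and the second for $k\gg0$, so all of them vanish. By (a), (c) and stability, $\E$ is the twist of the spinor bundle with determinant $\cO(1)$. There is thus only one class with $\nu=1$, and it contains $H_1=P$. This completes the classification.

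\begin{result}\label{r2}
The map $H\mapsto\E_H$ is a bijection from equivalence classes of local duals onto isomorphism classes of stable, self-conjugate, rank-two reflexive sheaves on $Q$ that are locally free on $X$ and have determinant $\cO(1)$ and odd $\nu$. The values of $\nu$ are exactly the odd positive integers. A local dual is equivalent to the Dirac adjoint if and only if $\nu=1$.
\end{result}

\section{The physics behind the new duals: Symmetry and rigidity}\label{physics}

By \eqref{sums}, every local dual has the Dirac orthonormality relations and spin sums, and the usual positive Hamiltonian. The propagator, and all other correlation functions of $\Psi$ and $\widetilde\Psi$ alone, are also those of Dirac. The duals differ in how these fields are related to their Hilbert-space adjoints.

The integer $\nu$ measures the difference. Let $\Psi_L$ denote the lower two components of $\Psi$. Every linear combination of the components of $\Psi$ and their derivatives has the form $\Phi=(\phi^\dagger H)(i\partial)\Psi_L$ for a unique $\phi\in R^2$, and $\{\Phi(x),\Phi^\dagger(y)\}=\Delta[h(\phi,\phi)]$. So $V_k$ counts the linear local fields whose power-counting dimension is at most $k+3/2$. By \eqref{hilb}, the theory has $\nu-1$ fewer such fields than the Dirac theory at each large dimension.

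An element $s\in SL(2,\C)$ acts on momenta by $P\mapsto sPs^\dagger$, which we abbreviate as $p\mapsto sp$. We call $s$ a \emph{symmetry} of $H$ if
\begin{equation}\label{sym}
A(p)^\dagger H(sp)A(p)=H(p)\quad\text{for some }A\in SL_2(R).
\end{equation}
Then $C(sp)^{-1}A(p)C(p)$ is unitary. So $s$ is implemented unitarily on Fock space, and it maps the field to a finite combination of its derivatives at the transformed point. For $H=P$ we recover the usual law $A=(s^\dagger)^{-1}$. We allow any local law, so the uniqueness statements below assume nothing about how $\Psi$ transforms.

The pairs $(s,A)$ form a group $\Gamma$, which acts on $R^2$ by $(T\phi)(sp)=A(p)\phi(p)$. This action is compatible with $h$ and $\wedge$, so it commutes with $j$ and preserves each $V_k$. The constant vectors lie in some fixed $V_k$, so the degree of $A$ is bounded on $\Gamma$. Hence $\Gamma$ is a real linear algebraic group acting algebraically on each $V_k$. The kernel of $\Gamma\to SL(2,\C)$ is $\{\pm\one\}$, since $\E_H$ has only scalar endomorphisms. The Lie algebra of any connected Lie group of symmetries therefore lifts uniquely to $\Gamma$. A generator that acts on $R$ as a vector field $Y$ acts on $R^2$ as $\nabla_Y=Y+\Omega_Y$, with $\Omega_Y$ a polynomial matrix.

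\step{The VSR groups}
The group $SIM(2)$ is represented by the matrices
\begin{equation}
s=\begin{pmatrix}\lambda&0\\ z&\lambda^{-1}\end{pmatrix}:\qquad u\mapsto|\lambda|^2u,\quad w\mapsto e^{i\theta}w+\lambda z^*u,\qquad e^{i\theta}=\lambda/\lambda^* .
\end{equation}
Its subgroups $T(2)$, $HOM(2)$ and $E(2)$ are given by $\lambda=1$, $\lambda>0$ and $|\lambda|=1$, respectively. Put $f_\theta(w)=f(e^{i\theta}w)$. The matrix $B'=B_f(sp)/|\lambda|$ has image $L_{f_\theta}$, and $H_f(sp)=B'^\dagger B'/u$. So $H_f(sp)$ is equivalent to $H_{f_\theta}$.

Every $H_f$ therefore has the symmetry $HOM(2)$, and by Result \ref{r1} every $H_n$ has the symmetry $SIM(2)$. For $H_n$, null rotations ($\lambda=1$) and rotations ($z=0$, $|\lambda|=1$) are implemented by
\begin{equation}\label{law}
A=\begin{pmatrix}1&[w^n-(w+z^*u)^n]/u\\0&1\end{pmatrix},\qquad A=\begin{pmatrix}e^{in\theta/2}&0\\0&e^{-in\theta/2}\end{pmatrix}.
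\end{equation}
The two states of a particle at rest thus have $J_z=\pm n/2$.

Conversely, suppose that $H_f$ has the symmetry $E(2)$, and rotate $f$ so that $f(0)=0$. By Result \ref{r1}, $f_\theta$ is obtained from $f$ by a rotation fixing $0$, that is, by a phase. The zeros of $f$ then form a finite rotation-invariant set, and $\infty$ is a pole by \eqref{anti}. Hence $f=cw^n$.

\step{All duals with the symmetry $T(2)$}
Let $H$ be any local dual with this symmetry. The complexified generators are
\begin{equation}
Y_1=u\,\partial_w+w^*\partial_v,\qquad Y_2=u\,\partial_{w^*}+w\,\partial_v .
\end{equation}
For $c\neq0$, the surface $u=c$ in $X$ is a plane with coordinates $w,w^*$, on which these fields generate all translations. The invariant elements of $R$ are therefore the polynomials in $u$.

Homomorphisms of algebraic groups preserve Jordan decompositions, and $\Gamma\to SL(2,\C)$ has finite kernel. So the commuting operators $\nabla_{Y_1},\nabla_{Y_2}$ are nilpotent on each $V_k$, and nonzero invariant vectors exist. Choose one, $\phi$, whose norm $a=h(\phi,\phi)\in\C[u]$ has least degree. The matrix $\Theta=(\phi,\ j\phi)$ has invariant columns, and \eqref{jprop} gives
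\begin{equation}
\det\Theta=a,\qquad \Theta^\dagger H\Theta=a\one .
\end{equation}
No vector $\Theta e$ with $0\ne e\in\C^2$ is divisible by a factor $u-c$. Otherwise the quotient would be an invariant vector with a norm of lower degree.

Suppose that $a(c)=0$ for some $c\neq0$. Then some $\Theta e$ vanishes at one point of the plane $u=c$. The equations $\nabla_{Y_i}(\Theta e)=0$ are linear differential equations along that plane, so $\Theta e$ vanishes on all of it. This has just been excluded. After rescaling $\phi$, we thus have $a=u^r$ with $r$ odd.

Work in the localization $R_{(u)}$, where $\phi$ is nonzero modulo $u$. Since $\phi\wedge j\phi=u^r$, there is $b\in R_{(u)}$ with $b\phi+j\phi\equiv0$ modulo $u^r$. Applying $\nabla_{Y_i}$ gives $Y_ib\equiv0$ modulo $u^r$. In the coordinates $(u,v,w)$, with $w^*=(uv-1)/w$, we have $Y_2=w\partial_v$ and $Y_1=u\partial_w+w^*\partial_v$. Therefore
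\begin{equation}
\partial_vb\equiv0,\qquad u\,\partial_wb\equiv0\pmod{u^r}.
\end{equation}
So $f=b|_{u=0}$ is a rational function of $w$ alone. If $r>1$, then $f$ is constant and $\Theta(f,1)^T$ is divisible by $u$, which is excluded. Hence $r=1$.

Finally, $\Theta g\equiv0$ modulo $u$, so $A=\Theta B_f/u$ is polynomial. It has determinant one and satisfies $A^\dagger HA=H_f$. In particular $H_f$ is polynomial, so $f$ is antipodal. We conclude the following.

\begin{result}\label{r3}
A local dual has the symmetry $T(2)$ if and only if it is equivalent to some $H_f$, and it then has the symmetry $HOM(2)$. It has the symmetry $E(2)$ if and only if it is equivalent to one of $H_1,H_3,H_5,\dots$, and it then has the symmetry $SIM(2)$.
\end{result}

\step{Non-solvable groups}
By the Levi decomposition, a connected non-solvable Lie subgroup of $SL(2,\C)$ contains a conjugate of $SU(2)$ or $SU(1,1)$. We treat both as the group $s\eta s^\dagger=\eta$, with $\eta=\one$ or $\eta=\sigma_3$. It acts on $Z=P\eta$ by $Z\mapsto sZs^{-1}$. This extends to an action of the complexified group $G_\C=SL_2(\C)$ on $X$, whose invariants are the polynomials in $\tau=\operatorname{tr}Z$.

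Suppose that $H$ has this symmetry. The Lie algebra action on the finite-dimensional spaces $V_k$ integrates to $G_\C$. This makes $X\times\C^2$ an equivariant bundle $\mathcal V$ with invariant wedge product. The diagonal torus fixes every point of the connected curve of diagonal matrices $Z$, so its weights $\pm\ell$ on the fibres are constant along that curve. The curve contains scalar matrices, where all of $G_\C$ acts on the two-dimensional fibre. Hence $\ell=0$ or $\ell=1$.

Let $\mathcal V_0=X\times\C^2$ carry the trivial representation if $\ell=0$ and the defining one if $\ell=1$. Its ring $\mathcal R$ of equivariant endomorphisms is $M_2(\C[\tau])$ in the first case and the Laurent polynomial ring $\C[Z,Z^{-1}]$ in the second. For the latter, restrict an endomorphism to the diagonal curve. It commutes with the torus and respects the exchange of the eigenvalues, so there it is a Laurent polynomial in $Z$. The same formula then holds on the dense set of diagonalizable matrices. In both rings every right ideal is principal.

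Let $\mathcal M$ be the right $\mathcal R$-module of equivariant maps $A:\mathcal V_0\to\mathcal V$. Their determinants lie in $\C[\tau]$. Each value $\tau_0$ is taken on the closed orbit of a diagonal matrix. On that orbit the two bundles are isomorphic, because the representations of the stabilizer agree. Since $X$ is affine and $G_\C$ is reductive, the isomorphism extends to some $A\in\mathcal M$, and $\det A(\tau_0)\neq0$.

Left multiplication by the adjugate of one such $A$ embeds $\mathcal M$ in $\mathcal R$ as a right ideal. Hence $\mathcal M=A_0\mathcal R$ for some $A_0$. The polynomial $\det A_0$ divides every $\det A$, so it has no zeros, and $A_0\in GL_2(R)$. Replacing $H$ by $A_0^\dagger HA_0$, we may assume $\mathcal V=\mathcal V_0$.

If $\ell=0$, then $H$ is a polynomial in $\tau$. It is Hermitian and invertible for every real $\tau$, so its signature is constant. This contradicts \eqref{pos}.

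If $\ell=1$, then $s^\dagger H(sp)s=H(p)$ for $s$ in the real group. Since $s^\dagger=\eta s^{-1}\eta$, the matrix $\eta H$ is a unit of $\C[Z,Z^{-1}]$. So $H=c\,\eta Z^k$ for a constant $c$ and an integer $k$. Now
\begin{equation}
\eta Z^{2l}=(Z^l)^\dagger\,\eta\,Z^l,\qquad \eta Z^{2l+1}=(\eta Z^l)^\dagger\,P\,(\eta Z^l).
\end{equation}
An even $k$ gives the same signature on both sheets and is excluded. For odd $k$, condition \eqref{pos} gives $c>0$, and $H$ is equivalent to $P$.

On the other hand, Lie's theorem places every connected solvable subgroup inside a conjugate of $SIM(2)$. Such a subgroup is a symmetry of the corresponding Lorentz transforms of all the $H_n$, and these remain pairwise inequivalent. We arrive at the following alternative.

\begin{result}\label{r4}
Let $G$ be a connected Lie subgroup of the Lorentz group. If $G$ is not solvable, every local dual with symmetry $G$ is equivalent to the Dirac adjoint. If $G$ is solvable, infinitely many inequivalent local duals have symmetry $G$.
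\end{result}

The case $\eta=\one$ also determines the helicity-dependent duals. If rotations act in the usual way, the local duals are exactly $H=P^{2l+1}$ with $l\in\mathbb Z$. Restoring the mass, they multiply the Dirac norm of a particle of helicity $\pm$ by $[(E\pm|\boldsymbol p|)/m]^{2l}$. The dual of Ref.~\cite{source} is the member $l=0$, and all members lie in the Dirac class.

\section{Final Remarks}\label{final}

The Dirac equation, positivity and locality do not determine the adjoint, even up to local field redefinitions. The simplest new example is $H_3$ in \eqref{Hn}, with the operator $M$ given by \eqref{MH}, and Result \ref{r2} accounts for all the others. Rotational symmetry is enough to restore uniqueness, whereas the four-parameter group $SIM(2)$ is not.

The price of a new dual is therefore the loss of Lorentz covariance, while locality and $SIM(2)$ can both be kept. This does not conflict with the non-locality of $SIM(2)$ terms in a Lagrangian \cite{cg,fgs}. Here the field equation is unchanged, the breaking lies in the Hermitian conjugation, and the transformation law \eqref{law} contains derivatives.

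All our statements concern the free massive field. For the new duals, bilinears such as $\widetilde\Psi\gamma^\mu\Psi$ need not be Hermitian operators, and we have not addressed whether consistent interactions exist.

\end{document}
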